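\documentclass[12pt,fleqn]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\def\i{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Absence of zero modes for the supersymmetric $x^2y^2$ potential
by a pointwise inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Graf, Hasler and Hoppe that zero is
not an eigenvalue of $H=p_x^2+p_y^2+x^2y^2+x\sigma_3+y\sigma_1$. It consists
of one integration by parts and a pointwise bound on a $2\times2$ matrix.
\end{abstract}

\section{Introduction}

On $\mathcal H=\mathrm L^2(\mathbb R^2)\otimes\mathbb C^2$ consider
\[
H=p_x^2+p_y^2+x^2y^2+x\sigma_3+y\sigma_1\ ,
\]
with $p_x=-\i\partial_x$, $p_y=-\i\partial_y$ and Pauli matrices $\sigma_j$.
As a differential expression, $H$ is the square of the supercharge
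\begin{equation}
Q=p_x\sigma_3-p_y\sigma_1-xy\sigma_2\ .
\label{q}
\end{equation}
De Wit, L\"uscher and Nicolai \cite{dln} found that the spectrum of $H$ fills
$[0,\infty)$. Graf, Hasler and Hoppe \cite{ghh} then proved that its endpoint
is not an eigenvalue, and it is their theorem that we prove again here.

The operators are defined as in \cite{ghh}. We take (\ref{q}) on
$C_0^\infty\otimes\mathbb C^2$, where $C_0^\infty=C_0^\infty(\mathbb R^2)$,
and write $Q$ also for its closure. The closed form $\|Q\psi\|^2$ on
$\mathcal D(Q)$ determines the self-adjoint operator $H$.

\begin{theorem}[\cite{ghh}]
\label{main}
If $\psi\in\mathcal D(H)$ and $H\psi=0$, then $\psi=0$.
\end{theorem}

The idea is to combine a commutator with an anticommutator. Let $a$ and $f$ be
smooth real functions of $(x,y)$. From
$\sigma_3\sigma_2=-\sigma_2\sigma_3=-\i\sigma_1$ and
$\sigma_1\sigma_2=-\sigma_2\sigma_1=\i\sigma_3$ we get
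\begin{eqnarray*}
\{Q,a\sigma_2\}&=&-(\partial_xa)\sigma_1-(\partial_ya)\sigma_3-2xy\,a\ ,\\
\i[Q,f]&=&(\partial_xf)\sigma_3-(\partial_yf)\sigma_1\ .
\end{eqnarray*}
With $B=a\sigma_2+\i f$, the sum of these equations reads
$QB+B^*Q=-W(a,f)$, where
\begin{equation}
W(a,f)=2xy\,a+(\partial_ya-\partial_xf)\sigma_3
+(\partial_xa+\partial_yf)\sigma_1
\label{w}
\end{equation}
is a multiplication operator. Formally, its expectation value vanishes in any
state annihilated by $Q$. The two brackets are the Cauchy--Riemann expressions
for $f+\i a$. Thus $f+\i a=(x+\i y)^2/2$ gives $W=2x^2y^2$, which would force
the state to be zero. This is not yet a proof, because for a quadratically
growing pair a cutoff at distance $n$ produces an error of order $n$. In
Section~\ref{sec:proofs} we write down a pair of at most linear growth for
which $W$ is still positive almost everywhere. For that pair the cutoff is
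harmless.

The commutator with $(x^2-y^2)/2$, and the replacement of $t^2/2$ by a function
$h(t)$ of linear growth, come from \cite{ghh}. There the commutator is
subtracted from $H$, which leaves the task of showing that an auxiliary
Schr\"odinger operator is positive. This is done by Neumann bracketing over four
types of regions and a lower bound for the harmonic oscillator on an interval.
What is new here is the term $a\sigma_2$, together with the choice (\ref{af})
below. They make the positivity pointwise, so that no spectral estimate is
needed.

The result does not depend on how the domain of $H$ is chosen. We record this
separately, as the proof of Theorem~\ref{main} makes no use of it. It also
follows from the description of $\mathcal D(H)$ in
\cite[Proposition~2]{ghh}.

\begin{proposition}
\label{dist}
If $\psi\in\mathcal H$ solves $H\psi=0$ as a distribution, then $\psi=0$.
\end{proposition}

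We close with some related work. Anticommutators of supercharges with linearly
growing multipliers were used in \cite{ss,hh} to show that zero energy states of
matrix models are rotation invariant, and our cutoff step is the one used
there. Zero modes of the simplest supermembrane matrix model were excluded in
\cite{fh}. Recently Gontier and Van Den Bosch \cite[Theorem~5.1]{gv} excluded
them for planar Dirac operators whose mass is a constant plus a real function in
$\mathrm L^p$, $p>2$, a class which does not contain (\ref{q}). They use
continuity of the zero mode to construct a closed one-form, and then study its
primitive. The proof of Theorem~\ref{main} below requires neither such a
primitive nor any regularity of $\psi$.

\section{Proofs}
\label{sec:proofs}

{\bf Proof of Theorem \ref{main}.}
We have $\psi\in\mathcal D(Q)$ and $\|Q\psi\|^2=(\psi,H\psi)=0$. For real
$a,f\in C_0^\infty$ the identity
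$(\varphi,W(a,f)\varphi)=-2\,\mathrm{Re}\,(Q\varphi,B\varphi)$ holds for
$\varphi\in C_0^\infty\otimes\mathbb C^2$, and hence for
$\varphi\in\mathcal D(Q)$, because $B$ and $W(a,f)$ are then bounded. Therefore
\begin{equation}
(\psi,W(a,f)\psi)=0\qquad\mbox{for all real }a,f\in C_0^\infty\ .
\label{zero}
\end{equation}

Fix $\chi\in C_0^\infty(\mathbb R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$
and $|\chi'|\le1/2$. Define $h$ and $w$ by
\[
h''=\chi\ ,\qquad h(0)=h'(0)=0\ ,\qquad w(t)=t\,h'(t)\ .
\]
Then $h'$ is bounded and nondecreasing, and $h'(t)=t$ on $[-1,1]$. So $w(t)>0$
for $t\ne0$, and
\begin{equation}
0\le h\le w\ ,\qquad |h'''|\le w/2\ .
\label{h}
\end{equation}
The first bound follows from $h(t)=\int_0^th'$ and the monotonicity of $h'$. The
second holds because $h'''=\chi'$ vanishes on $[-1,1]$, while $w\ge1$ elsewhere.
Now set
\begin{equation}
a=h'(x)h'(y)\ ,\qquad f=h(x)h''(y)-h''(x)h(y)\ .
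\label{af}
\end{equation}
Inserting this in (\ref{w}) and using (\ref{h}), we find at every point of the
plane
\begin{eqnarray}
W(a,f)&=&2w(x)w(y)+h'''(x)h(y)\,\sigma_3+h(x)h'''(y)\,\sigma_1\nonumber\\
&\ge&w(x)w(y)\ .
\label{pos}
\end{eqnarray}

It remains to cut off. For $n\ge1$ let $\chi_n(x,y)=\chi(x/n)\chi(y/n)$, which
equals $1$ on $\Lambda_n=[-n,n]^2$. By (\ref{w}),
$W(\chi_na,\chi_nf)=\chi_nW(a,f)+R_n$ with
\[
R_n=(a\,\partial_y\chi_n-f\,\partial_x\chi_n)\sigma_3
+(a\,\partial_x\chi_n+f\,\partial_y\chi_n)\sigma_1\ .
\]
This matrix vanishes on $\Lambda_n$. It is bounded uniformly in $n$, since
$|\nabla\chi_n|\le1/n$ and $|a|+|f|\le Cn$ on the support of $\chi_n$. Here and
below $C$ denotes constants depending only on $\chi$. Hence (\ref{pos}), and
(\ref{zero}) applied to the pair $\chi_na,\chi_nf$, give
\[
\int_{\Lambda_n}w(x)w(y)|\psi|^2\le(\psi,\chi_nW(a,f)\psi)=-(\psi,R_n\psi)
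\le C\int_{\mathbb R^2\setminus\Lambda_n}|\psi|^2\ .
\]
As $n\to\infty$ the left side is nondecreasing and the right side tends to zero.
Since $w(x)w(y)>0$ off the axes, $\psi=0$. \hfill$\square$

\medskip\noindent
{\bf Proof of Proposition \ref{dist}.}
The system $H\psi=0$ has principal part $-\Delta$ and smooth coefficients, so
$\psi$ is smooth by elliptic regularity and
$\chi_n\psi\in C_0^\infty\otimes\mathbb C^2$. The usual localization formula,
obtained by integrating by parts, gives
\[
\|Q\chi_n\psi\|^2=\mathrm{Re}\,(\chi_n\psi,[-\Delta,\chi_n]\psi)
=\int|\nabla\chi_n|^2|\psi|^2\le n^{-2}\|\psi\|^2\ .
\]
Since $\chi_n\psi\to\psi$ and $Q$ is closed, we obtain $\psi\in\mathcal D(Q)$ and
$Q\psi=0$. These are the only properties of $\psi$ used in the preceding proof.
\hfill$\square$

\end{document}
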